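\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pd}{\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Joyce structures from meromorphic quadratic differentials in any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Joyce structures from isomonodromic deformations on moduli spaces of quadratic differentials with simple zeroes and vanishing residues. Second-order equations with apparent singularities give a $2^g$-valued Joyce structure for every genus $g$ and all pole orders. On the sphere this extends a theorem of Moy from odd poles to arbitrary poles. Pencils of connections give a single-valued meromorphic Joyce structure in every genus, provided no pole order is $2$ modulo $4$. Both results follow from one identity between the Atiyah--Bott form and the intersection pairing of WKB periods, which also gives closed formulae for the Pleba\'nski functions. We show that the two constructions do not agree in general.
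\end{abstract}
\maketitle

\section{Introduction}
A Joyce structure on a complex manifold $M$ is a complex hyper-K\"ahler metric on $TM$ with certain symmetries. The notion is due to Bridgeland \cite{B3} and was put in this form in \cite{BS}. It is meant to encode the Donaldson--Thomas invariants of a $CY_3$ category on its space of stability conditions. Spaces of quadratic differentials arise as stability spaces \cite{BS2}, and there the structure is expected to come from isomonodromic deformations. The expected base is the space $M(g,m)$ of differentials on curves of genus $g$ with simple zeroes, poles of orders $m=(m_1,\dots,m_l)$ and vanishing residues.

Two methods have been used. The first starts from equations
\begin{equation}\label{schro}
Y''=QY,\qquad Q=\frac{\phi}{\hbar^2}+\frac{Q_1}{\hbar}+Q_2,
\end{equation}
with apparent singularities. On the sphere it was carried out for $m=(7)$ in \cite{BM}, for one odd pole in \cite{DM}, and for $m=(3,3)$ and $(8)$ in \cite{BdM}. The most general result is that of Moy \cite{Mo}: $M(0,m)$ carries a Joyce structure if all $m_i$ are odd and one is at least five. He also computes the metric for four simple poles. It is conjectured in \cite[\S4]{B1} and \cite[\S4.2]{BdM} that the method works for all $(g,m)$, and that a generic equation (\ref{schro}) is determined by its periods.

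The second method starts from pencils of connections on a rank two bundle. Bridgeland \cite{B2} used it for holomorphic differentials. The thesis of Zikidis \cite{Z} extends his flat Ehresmann connections to irregular singularities. We know that work only through its abstract, so it may overlap with \S\ref{pencils} in the construction of these connections.

We prove the following.
\begin{itemize}
\item For all $(g,m)$, the isomonodromic deformations of (\ref{schro}) define a Joyce structure on the space of such equations, and the period map has degree $2^g$ (Theorem \ref{mainA}). So the conjectured structure always exists, and the conjectured uniqueness holds exactly when $g=0$. On the sphere this removes all the hypotheses on pole orders in \cite{Mo}.
\item In every genus, if no $m_i$ is $2$ modulo $4$, then $M(g,m)$ carries a single-valued meromorphic Joyce structure whose poles lie on an explicit theta divisor (Theorem \ref{mainB}). This covers all odd pole orders, including simple poles.
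\item In both cases the Pleba\'nski function is an explicit finite sum of local terms, given in (\ref{WA}) and (\ref{WB}).
\item The two methods have been presented as routes to the same structure. They already give different structures for $g=0$, $m=(9)$ (Proposition \ref{differ}).
\end{itemize}
When $g\ge1$ and some $m_i$ is $2$ modulo $4$, we obtain only the $2^g$-valued structure.

We take from \cite{Mo} the idea that the twistor $2$-form should be a pull-back of an intersection pairing. Moy uses the curve $y^2=Q$, which has no invariant meaning in higher genus because $Q$ is a projective connection. We use instead the spectral curve $\Sigma$ of $\phi$ and the full series of WKB periods
\[
Z=\frac{z}{\hbar}-\theta+\hbar Z_1+\hbar^2Z_2+\cdots .
\]
The pull-back of the intersection pairing by $Z$ equals the Atiyah--Bott form, which visibly has no positive powers of $\hbar$. This one fact implies the heavenly equations, with Pleba\'nski function $W=-\langle z,Z_2\rangle$.

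That abelianisation preserves symplectic forms is a known principle \cite{GMN,B2}, and it has been studied through WKB expansions in \cite{BK,BDK}. Tulli \cite{T} goes in the direction opposite to ours, from a given Joyce structure to formal Darboux coordinates.

\subsection*{Outline}
Joyce structures are recalled in \S\ref{joyce} and the space $M(g,m)$ in \S\ref{moduli}. In \S\ref{admissible} we prove the intersection formula for a class of connections containing both kinds above. In \S\ref{twistor} we deduce a criterion for a Joyce structure. It is applied to (\ref{schro}) in \S\ref{potentials} and to pencils in \S\ref{pencils}, and the results are compared in \S\ref{example}. The local analysis is in Appendix \ref{local}.

\section{Joyce structures and Pleba\'nski functions}\label{joyce}
Let $M$ have dimension $2n$. A \emph{period structure with symplectic form} is an atlas of coordinates $z^a$, related by $GL_{2n}(\Z)$, and a symplectic form $\frac12\omega_{ab}\,dz^a\wedge dz^b$ with constant rational coefficients. Repeated indices are summed, and $\eta^{ab}$ is the inverse of $\omega_{ab}$.

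Let $\theta^a$ be the induced fibre coordinates on $TM$, let $\mathcal G$ be the lattice spanned by the $\pd/\pd z^a$, and put $\T=TM/2\pi i\mathcal G$. We assume that $(z,\theta)\mapsto(tz,\theta)$ defines a $\C^*$-action on $\T$. We write $\iota$ for the involution $(z,\theta)\mapsto(z,-\theta)$.

\begin{defn}[Joyce structure]\label{J}
Let $\Theta:X\to\T$ be a local biholomorphism, with lifts of the $\C^*$-action and of $\iota$ to $X$. A Joyce structure on $X$ is given by a holomorphic function $W$ satisfying $W(t\xi)=t^{-1}W(\xi)$, $W(\iota\xi)=-W(\xi)$ and
\begin{equation}\label{heavenly}
W_{\theta^az^b}-W_{\theta^bz^a}=\eta^{cd}\,W_{\theta^a\theta^c}W_{\theta^b\theta^d}.
\end{equation}
If $\Theta$ is an embedding with dense image, we call this a Joyce structure on $M$. If its generic fibre has $d$ points, we call it $d$-valued.
\end{defn}

The \emph{twistor distribution} $L(\hbar)$ is spanned by the commuting vector fields
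\begin{equation}\label{lax}
L_a=\frac{\pd}{\pd z^a}+\frac1\hbar\frac{\pd}{\pd\theta^a}+\eta^{cb}W_{\theta^a\theta^c}\frac{\pd}{\pd\theta^b}.
\end{equation}
There is a unique $2$-form $\Omega(\hbar)$ with kernel $L(\hbar)$ that restricts to $\frac12\omega_{ab}\,d\theta^a\wedge d\theta^b$ on the fibres. It is closed and quadratic in $\hbar^{-1}$, and its coefficients define a complex hyper-K\"ahler metric. The symmetries of $W$, and the fact that it lives over $\T$, give the remaining axioms of \cite{BS}; see \cite[\S2]{B1} and \cite[\S3.1]{BdM}. Those papers rescale $\omega$ by a constant, which rescales $W$ and leaves the $L_a$ unchanged. As in \cite{Mo}, a Joyce structure on $M$ need only be defined on a dense open subset of $TM$.

\section{Quadratic differentials and the moduli space $M=M(g,m)$}\label{moduli}
Fix $g\ge0$, $l\ge0$ and positive integers $m_1,\dots,m_l$ such that
\[
n\coloneqq3g-3+\sum_i\lceil m_i/2\rceil\ge1.
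\]
Let $M$ parametrise pairs $(C,\phi)$, where $C$ is a compact Riemann surface of genus $g$ and $\phi$ is a quadratic differential with simple zeroes and labelled poles $x_i$ of orders $m_i$. We require $\sqrt\phi$ to have zero residue at each even pole. A double pole with zero residue is a simple pole, so $m_i\ne2$. Put $N=\sum\lceil m_i/2\rceil x_i$.

The spectral cover $\Pi:\Sigma\to C$ is branched at the zeroes and odd poles. It has an involution $\sigma$ and a tautological form $\lambda$, with $\lambda^2=\Pi^*\phi$ and $\sigma^*\lambda=-\lambda$. Since $n\ge1$ there is a branch point, and $\Sigma$ is connected of genus $g+n$. A superscript minus denotes the $\sigma$-anti-invariant part. Comparing orders at the zeroes and poles shows that division by $\lambda$ is an isomorphism
\begin{equation}\label{prymforms}
H^0(C,K_C^2(N))\cong H^0(\Sigma,K_\Sigma)^-
\end{equation}
of $n$-dimensional spaces.

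The form $\lambda$ has no residues, so it has a class $z\in H^1(\Sigma,\C)^-$. We use the standard fact that $M$ is an orbifold of dimension $2n$, on which the periods $z^a$ of $\lambda$ over a basis of $\Lambda=H_1(\Sigma,\Z)^-$ are local coordinates; see \cite{BS2}, \cite[\S4.1]{B1} and \cite[\S3]{B2}. We work in orbifold charts throughout.

Thus $T_pM=H^1(\Sigma,\C)^-$ and $\mathcal G=\Hom(\Lambda,\Z)$. The symplectic form is the intersection pairing $\langle\cdot,\cdot\rangle$. If $\nu$ is a meromorphic differential without residues, the bilinear relations give
\begin{equation}\label{bilinear}
\langle z,[\nu]\rangle=2\pi i\sum_{\Sigma}\Res\,(w\nu),
\end{equation}
where $w$ denotes a local primitive of $\lambda$. At a branch point we always take $w$ to be odd.

An element $t\in\C^*$ acts on $\T$ by $(\Sigma,\lambda,\theta)\mapsto(\Sigma,t\lambda,\theta)$. Since $\sigma$ identifies $(\Sigma,-\lambda,\theta)$ with $(\Sigma,\lambda,-\theta)$, the element $-1$ acts as $\iota$. So the oddness of $W$ is a special case of its homogeneity.

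The points of $\Sigma$ over zeroes and simple poles are called \emph{turning points}. The points over the other poles are called \emph{irregular points}. At an irregular point $\lambda$ has a pole of order $\kappa\ge2$, where $\kappa=m_i-1$ for odd $m_i$ and $\kappa=m_i/2$ for even $m_i$.

Near a zero or pole of order $\mu$ (negative for a pole) there is a coordinate $x$ with $\phi=x^\mu dx^2$. It is a multiple of $w^{2/(\mu+2)}$ and can be chosen holomorphically in the moduli. On $\Sigma$ we use the coordinate $s=x$ at an even pole. At a branch point we use $s$ with $s^2=x$ and $\lambda=s^\mu dx$.

\section{Admissible connections and the cohomology of $\Sigma$}\label{admissible}
Let $X$ be a complex manifold over $M$. The \emph{marked points} of $\Sigma$ are the turning points, the irregular points, and possibly some further $\sigma$-conjugate pairs moving holomorphically with $\xi\in X$. We call the latter \emph{apparent points}, and use the coordinate $w$ centred at each. Let $\Sigma^\times$ be the complement of the marked points.

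Locally on $X$, choose a smooth $\sigma$-equivariant trivialisation of the family of curves that identifies the chosen coordinates near the marked points. For $V\in T^{1,0}X$, let $\delta_V$ be the derivative along $V$ in this trivialisation. We abbreviate $\delta_V,\delta_{V'}$ to $\delta,\delta'$. Note that $\delta\lambda=0$ near the marked points.

Put
\[
H_0=\mat100{-1},\qquad\tau=\mat0110,\qquad U=\mat111{-1}.
\]
A matrix-valued function or form $B$ is \emph{equivariant} if $\sigma^*B=\tau B\tau$. We consider flat systems $d\Psi=A\Psi$ on $\Sigma^\times$ with
\begin{equation}\label{A}
A=\mat{\lambda/\hbar+\alpha}{\beta}{\sigma^*\beta}{-\lambda/\hbar-\alpha},\qquad\sigma^*\alpha=-\alpha,
\end{equation}
where $\alpha,\beta$ are smooth $1$-forms polynomial in $\hbar$. Such an $A$ is equivariant, so it descends to a $PGL_2$-connection on the punctured curve $C$. Write $\nabla B=dB-[A,B]$. Flatness gives $\nabla\delta A=0$.

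For example, take a scalar equation $Y_{ww}=QY$ with $Q=\hbar^{-2}+\hbar^{-1}F_1+F_2$, where $F_1,F_2$ are $\sigma$-invariant. Setting $(Y,\hbar Y_w)^T=U\Psi$ gives (\ref{A}) with
\begin{equation}\label{scalar}
\alpha=\beta=\tfrac12(F_1+\hbar F_2)\lambda,\qquad A^\op=\mat0{\hbar^{-1}}{\hbar Q}0\lambda .
\end{equation}
Here and below $B^\op$ means $UBU^{-1}$.

At a turning point $\mu=\pm1$, and we define two spaces of traceless matrix functions of $x$. If $\mu=1$, both $\mathfrak r$ and $\mathfrak l$ consist of the holomorphic ones. If $\mu=-1$, then in $\mathfrak r$ the lower left entry may have a simple pole, while in $\mathfrak l$ the upper right entry must vanish at $x=0$.

\begin{defn}[Admissible family]
An admissible family is given, locally on $X$ and up to $\hbar$-independent diagonal gauge transformations, by flat systems (\ref{A}) with the following properties. They are holomorphic in $\Sigma^\times$ and $\xi$ after a local gauge transformation of this kind. Near the marked points they are already meromorphic, and satisfy:
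\begin{enumerate}
\item[(T)] At a turning point there is a matrix $h$, independent of $\xi$, with $h^{\pm1}$ meromorphic in $s$ and polynomial in $\hbar$, and with $\sigma^*h=h\tau$. Up to a scalar term, the connection matrix of $h\Psi$ is
\[
(\hbar^{-1}\Phi+R)\,dx,\qquad\Phi=\mat01{x^\mu}0,\quad R\in\mathfrak r[\hbar].
\]
\item[(I)] At an irregular point $\alpha$ is holomorphic, and $\beta$ has a pole of order at most $\lfloor\kappa/2\rfloor$.
\item[(A)] At one point of each apparent pair, $A$ has the form (\ref{scalar}) with
\[
Q=\frac3{4w^2}+\frac uw+u^2+O(w),\qquad u=\hbar^{-1}+v .
\]
\end{enumerate}
\end{defn}

\begin{defn}[Isomonodromic vectors]
An equivariant traceless matrix function $B$ is \emph{regular} at a marked point if it is meromorphic there and, in the three cases respectively:
\begin{enumerate}
\item[(T)] $hBh^{-1}\in\mathfrak l$;
\item[(I)] its diagonal entries are holomorphic and the others are $O(s^{\lceil\kappa/2\rceil})$;
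\item[(A)] $B^\op_{12}=c\,(w^{-1}-2u)+O(w)$ for a constant $c$.
\end{enumerate}
A vector $V$ is \emph{isomonodromic} at $\hbar\in\C^*$ if $\delta_VA=\nabla B$ for a smooth equivariant $B$ on $\Sigma^\times$ that is regular at every marked point.
\end{defn}

The equation $\delta_VA=\nabla B$ says that $d-A-B\,dt$ is flat along $V$. In holomorphic coordinates and frames for the family, $B$ becomes holomorphic on $\Sigma^\times$ and meromorphic at the marked points. This is the usual criterion for the monodromy and Stokes data to be constant \cite{JMU}, and it is the one used in \cite[\S6]{Mo}. Regularity only bounds the poles of $B$. We use the same term for formal Laurent series in $\hbar$, reading the conditions as conditions on series.

We now diagonalise $A$ formally. The Riccati equation
\begin{equation}\label{riccati}
dy=\sigma^*\beta-2(\lambda/\hbar+\alpha)y-\beta y^2
\end{equation}
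has a unique formal solution $y=O(\hbar)$ on $\Sigma^\times$. It is found recursively in each local holomorphic gauge, and the local solutions glue by uniqueness. Put
\[
G=(1-y\,\sigma^*y)^{-1/2}\mat1{\sigma^*y}y1 .
\]
Then $G$ is equivariant, and $G^{-1}AG-G^{-1}dG=PH_0$ with
\begin{equation}\label{P}
P=\lambda/\hbar+\alpha+\beta y+\tfrac12d\log(1-y\,\sigma^*y).
\end{equation}
The form $P=\sum_{j\ge-1}\hbar^jP_j$ is closed and anti-invariant. Its class
\[
Z=\sum_{j\ge-1}\hbar^jZ_j\in H^1(\Sigma^\times,\C)^-((\hbar))
\]
is the series of WKB periods. An $\hbar$-independent diagonal gauge transformation changes only $P_0$.

Let $H=GH_0G^{-1}$ and $B_0=\delta G\,G^{-1}$. Then $\nabla H=0$, $\sigma^*H=-\tau H\tau$ and
\begin{equation}\label{variation}
\delta A=\nabla B_0+\delta P\,H .
\end{equation}
In the frame $G$, an off-diagonal entry $f$ of a flat section satisfies $df=\pm2Pf$. The lowest power of $\hbar$ in this equation forces $f=0$. Hence, on any open set, the traceless formal solutions of $\nabla B=\delta A$ are exactly
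\begin{equation}\label{solutions}
B=B_0+fH,\qquad df=\delta P .
\end{equation}

The following is proved in Appendix \ref{local}.

\begin{lemma}[Local solutions]\label{locallemma}
At every marked point of an admissible family:
\begin{enumerate}
\item[(a)] the equation $\nabla B=\delta A$ has a local equivariant formal solution, and every such solution is regular;
\item[(b)] if $B$ is regular, either formally or at a fixed $\hbar$, then $\Res\tr(B\,\delta'A)=0$ for all $V'$.
\end{enumerate}
\end{lemma}

\begin{prop}[Intersection formula]\label{intersection}
The residues of $P$ are locally constant on $X$, so the coefficients of $V(Z)$ lie in $H^1(\Sigma,\C)^-$. Moreover
\begin{equation}\label{AB}
\langle V(Z),V'(Z)\rangle=\frac12\int_\Sigma\tr(\delta A\wedge\delta'A).
\end{equation}
If $V(Z)=0$, then $\nabla B=\delta A$ has a global equivariant formal solution, regular at every marked point.
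\end{prop}

\begin{proof}
The integrand vanishes near the marked points, where both factors have type $(1,0)$.

By Lemma \ref{locallemma}(a) and (\ref{solutions}), near each marked point there is a single-valued $f$ with $df=\delta P$ and $B_0+fH$ regular. In particular $\delta P$ has no residues. Let $\rho$ be a cut-off function equal to $1$ near the marked points, and put
\[
\chi=\delta P-d(\rho f),\qquad\hat B=B_0+\rho fH.
\]
Then $\chi$ is closed, has compact support in $\Sigma^\times$ and represents $V(Z)$. The matrix $\hat B$ is regular at the marked points. By (\ref{variation}), $\delta A=\nabla\hat B+\chi H$.

Define $\chi'$ and $\hat B'$ in the same way from $V'$. Using $\nabla\delta'A=0$, $\nabla H=0$ and $\tr H^2=2$, we find
\[
\tr(\delta A\wedge\delta'A)=2\chi\wedge\chi'+d\tr(\hat B\,\delta'A)-d\big(\tr(H\hat B')\,\chi\big).
\]
Integrate over the complement of small discs about the marked points. The last term gives zero because $\chi$ vanishes on the boundary. The middle term gives zero by Lemma \ref{locallemma}(b). This proves (\ref{AB}).

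If $V(Z)=0$, then $\delta P=df$ on $\Sigma^\times$, and we may take $f$ odd. Then $B_0+fH$ is a global equivariant solution, and it is regular by Lemma \ref{locallemma}(a).
\end{proof}

\section{The intersection pairing as a twistor $2$-form}\label{twistor}
Let $\Theta:X\to\T$ be a $\C^*$-equivariant local biholomorphism, and let $A$ be an admissible family over $X$. We impose three conditions:
\begin{enumerate}
\item[(C1)] $A_{t\xi}(\hbar)=A_\xi(\hbar/t)$ for $t\in\C^*$;
\item[(C2)] $dZ_0=-d\theta$;
\item[(C3)] $\tr(\delta A\wedge\delta'A)$ contains no positive powers of $\hbar$.
\end{enumerate}
By (C1), $P_j$ has weight $-j$ for $j\neq0$. Its residues are also locally constant, so they vanish. Thus $Z_j\in H^1(\Sigma,\C)^-$ for $j\ne0$, and $Z_{-1}=z$.

\begin{thm}[Criterion for a Joyce structure]\label{criterion}
Under \textup{(C1)--(C3)}, the function $W=-\langle z,Z_2\rangle$ defines a Joyce structure on $X$. It satisfies $W_{\theta^a}=-\omega_{ab}Z_1^b$ and $L_a(Z)=0$, and its twistor $2$-form is \textup{(\ref{AB})}.
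\end{thm}

\begin{proof}
By Proposition \ref{intersection} and (C3), the $2$-form $\Omega=\frac12\omega_{ab}\,dZ^a\wedge dZ^b$ contains no positive powers of $\hbar$. Its coefficient of $\hbar$ is
\[
\omega_{ab}(dz^a\wedge dZ_2^b-d\theta^a\wedge dZ_1^b).
\]
Hence $\zeta=\omega_{ab}(Z_2^b\,dz^a-Z_1^b\,d\theta^a)$ is closed. It has weight $-1$ for the Euler field $E=z^a\pd/\pd z^a$. Cartan's formula gives $\zeta=-d(\zeta(E))=dW$, that is,
\begin{equation}\label{Wderivatives}
W_{z^a}=\omega_{ab}Z_2^b,\qquad W_{\theta^a}=-\omega_{ab}Z_1^b .
\end{equation}
The function $W$ has weight $-1$, and so it is also odd, by \S\ref{moduli}.

The matrix $\pd Z^b/\pd\theta^a=-\delta_a^b+O(\hbar)$ is invertible. So there is a unique formal vector field $\hat L_a=\pd_{z^a}+f_a^b\pd_{\theta^b}$ with $\hat L_a(Z)=0$. Its first terms are
\[
f_a^b=\hbar^{-1}\delta_a^b+\pd Z_1^b/\pd\theta^a+O(\hbar).
\]
Now $\Omega(\pd_{\theta^b},\pd_{\theta^c})=\omega_{bc}+O(\hbar)$, so it equals $\omega_{bc}$ exactly. The equation $\Omega(\hat L_a,\pd_{\theta^c})=0$ therefore reads
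\[
f_a^b\omega_{bc}=-\Omega(\pd_{z^a},\pd_{\theta^c}),
\]
which shows that $f_a^b$ has no positive powers of $\hbar$. By (\ref{Wderivatives}), $\hat L_a$ is the vector field $L_a$ of (\ref{lax}).

The coefficient of $\hbar$ in $L_a(Z^e)=0$ is
\[
\pd_{z^a}Z_1^e+\pd_{\theta^a}Z_2^e+\eta^{cd}W_{\theta^a\theta^c}\,\pd_{\theta^d}Z_1^e=0 .
\]
Multiplying by $\omega_{be}$ and using (\ref{Wderivatives}) gives (\ref{heavenly}). Finally, $\Omega$ annihilates $L(\hbar)$ and has the required restriction to the fibres, so it is the twistor $2$-form.
\end{proof}

Since $L_a(Z)=0$, Proposition \ref{intersection} applied to $V=L_a$ gives a regular formal solution $B$ of $\nabla B=\delta_{L_a}A$.

\begin{prop}[Characterisation of isomonodromic flows]\label{flows}
Suppose that these solutions $B$ are Laurent polynomials in $\hbar$. Then for every $\hbar\in\C^*$, the distribution $L(\hbar)$ consists exactly of the isomonodromic vectors.
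\end{prop}

\begin{proof}
Evaluating $B$ at $\hbar$ shows that $L_a$ is isomonodromic. Conversely, let $\delta_VA=\nabla B$ with $B$ regular. Then the integrand in (\ref{AB}) is $d\tr(B\,\delta'A)$, and the integral vanishes by Lemma \ref{locallemma}(b). So $V\in\ker\Omega(\hbar)=L(\hbar)$.
\end{proof}

\section{Potentials and the complex manifold $X$}\label{potentials}
We use the potentials of \cite[\S4]{B1}. A point of $X$ is an equation (\ref{schro}) for $(-\frac12)$-densities on $C$, where $(C,\phi)\in M$, $Q_1$ is a quadratic differential and $Q_2$ is a projective connection. The poles of $Q_1$ and $Q_2$ are bounded by $N$, apart from $n$ distinct unordered points $q_I$ which are not zeroes or poles of $\phi$. At these points we require
\begin{equation}\label{apparent}
Q=\frac3{4(x-q_I)^2}+\frac{u_I}{x-q_I}+u_I^2+O(x-q_I),\qquad u_I=\frac{p_I}\hbar+v_I .
\end{equation}
This says that the exponents are $-\frac12,\frac32$ and that there are no logarithms, so it does not depend on the coordinate. It gives $p_I^2\,dx^2=\phi(q_I)$. Hence $p_I\,dx$ defines a point $\tilde q_I\in\Sigma$ over $q_I$.

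Put $D=\sum q_I$ and $\tilde D=\sum\tilde q_I$. We also require
\begin{equation}\label{generic}
H^0(C,K_C^2(N-D))=0 .
\end{equation}
By (\ref{prymforms}) this holds for generic $D$, and it always holds if $g=0$. The line bundle in (\ref{generic}) has degree $g-1$, so its $H^1$ vanishes too.

Given $\tilde q_I$ and $v_I$, condition (\ref{apparent}) prescribes the principal parts and constant terms of $Q_1$ and $Q_2$ at $q_I$. The vanishing of $H^0$ and $H^1$ shows that they exist and are unique. So $X$ is smooth of dimension $4n$. The group $\C^*$ acts by $(\phi,Q_1,Q_2)\mapsto(t^2\phi,tQ_1,Q_2)$.

We define the period map as in \cite{BM,Mo}. The form $\vartheta=Q_1/2\lambda$ has residues $\frac12$ at $\tilde q_I$ and $-\frac12$ at $\sigma\tilde q_I$, and no other poles. Choose a branch point $o\in\Sigma$. Let $\nu$ be a differential on $C$ whose only poles are simple, with residues $\frac12$ at each $q_I$ and $-\frac n2$ at $\Pi(o)$. Then $\varpi=\vartheta+\Pi^*\nu$ has residue divisor $\tilde D-no$. Define $\Theta:X\to\T$ by
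\[
\theta(\gamma)=-\oint_\gamma\varpi\mod2\pi i,\qquad\gamma\in\Lambda .
\]
For $\gamma\in\Lambda$ the cycle $\Pi_*\gamma$ is null-homologous in $C$. So $\theta$ does not depend on $\nu$, and the periods of $\Pi^*\nu$ over $\Lambda$ are locally constant. For the same reason $\theta$ does not depend on $o$ when $n$ is even.

If some $m_i$ is odd, we take $o$ over the first odd pole. If all $m_i$ are even and $n$ is odd, then in this section $M$ is replaced by the finite cover on which a zero is marked. The marking affects only the origin of $\theta$.

\begin{prop}[Degree of the period map]\label{degree}
The map $\Theta$ is a $\C^*$-equivariant local biholomorphism with dense image. Its generic fibre has $2^g$ points.
\end{prop}

\begin{proof}
The action of $\C^*$ does not change $\vartheta$, which gives equivariance. Now fix a point of $M$.

The fibre of $\T$ is $\Hom(\Lambda,\C^*)$. Since $\Lambda$ is saturated in $H_1(\Sigma,\Z)$, this is the group of flat line bundles on $\Sigma$ modulo the image of $H^1(C,\C)$. It is therefore an affine bundle over the abelian variety $J'=J(\Sigma)/\Pi^*J(C)$, modelled on $H^0(K_\Sigma)^-$.

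By (\ref{prymforms}), the fibre of $X$ is an affine bundle modelled on the same space. Its base is a dense Zariski open subset of $\operatorname{Sym}^n\Sigma$. The operator $d+\varpi$ is a holomorphic connection on $\mathcal O(\tilde D-no)$ with holonomy $\exp(-\oint\varpi)$. So $\Theta$ is an isomorphism on the affine fibres, and it covers the map
\[
\operatorname{Sym}^n\Sigma\to J',\qquad\tilde D\mapsto\mathcal O(\tilde D-no).
\]
The codifferential of this map evaluates elements of $H^0(K_\Sigma)^-$ at the $\tilde q_I$. It is invertible by (\ref{prymforms}) and (\ref{generic}).

To find the degree, let $\mathsf t_\Sigma$ and $\mathsf t_C$ be the theta classes. Poincar\'e's formula says that $\operatorname{Sym}^n\Sigma$ maps birationally onto a cycle of class $\mathsf t_\Sigma^g/g!$ in $J(\Sigma)$. As $\Pi$ is ramified, $\Pi^*$ embeds $J(C)$, and $\mathsf t_\Sigma$ restricts to $2\mathsf t_C$ \cite[Chapters 11--12]{BL}. The degree is the intersection number of these two cycles, which is $(2\mathsf t_C)^g/g!=2^g$.
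\end{proof}

This is the same number as the classical count of maximal line subbundles of a generic rank two bundle \cite{LN}.

In the coordinate $w$, equation (\ref{schro}) takes the form (\ref{scalar}) with
\[
F_1=Q_1/\phi,\qquad F_2=(Q_2-Q_\flat)/\phi .
\]
Here $Q_\flat$ is the projective connection that vanishes in the coordinate $w$. Near a zero or pole it is a constant multiple of $x^{-2}$.

\begin{lemma}\label{operlemma}
This family is admissible and satisfies \textup{(C1)--(C3)} and the hypothesis of Proposition \ref{flows}.
\end{lemma}

\begin{proof}
Condition (A) is (\ref{apparent}). At an irregular point $\lceil m_i/2\rceil\ge2$, so $F_1\lambda$ and $F_2\lambda$ are holomorphic there, which gives (I). At a turning point take
\[
h=\mat10{-\hbar\mu/4x}{s^\mu}U.
\]
Up to a scalar, $h\Psi$ is the vector $(Y,\hbar Y_x)^T$ in the coordinate $x$. The only non-zero entry of $R$ is then the lower left one, $Q_1+\hbar Q_2$. This gives (T).

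Condition (C1) is clear from (\ref{scalar}), and (C2) holds because $P_0=\vartheta$. Condition (C3) follows from
\[
\tr(\delta A\wedge\delta'A)=\delta\lambda\wedge\delta'(Q\lambda)+\delta(Q\lambda)\wedge\delta'\lambda .
\]

Let $B$ be the formal solution for $L_a$, and write $b_{kl}$ for the entries of $B^\op$. They satisfy
\begin{equation}\label{operlax}
\hbar^{-1}\delta\lambda=db_{12}+2\hbar^{-1}\lambda b_{11},\qquad0=db_{11}-\hbar^{-1}\lambda b_{21}+\hbar Q\lambda b_{12}.
\end{equation}
Let $f$ be the coefficient of $\hbar^j$ in $b_{12}$, for some $j\ge0$. Since $L_a$ has no positive powers of $\hbar$, the $(0,1)$-part of the first equation shows that $f$ is holomorphic on $\Sigma^\times$. It is odd, so $f\pd_w$ descends to a vector field on $C$. Regularity of $B$ bounds this vector field as follows.
\begin{itemize}
\item At a turning point it is the coefficient of $\hbar^j$ in $(hBh^{-1})_{12}\,\pd_x$. So it is holomorphic at the zeroes and vanishes at the simple poles.
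\item At an irregular point $f$ is holomorphic, and $f$ vanishes if the point is a branch point. So $f\pd_w=O(x^{\lceil m_i/2\rceil})\pd_x$.
\item At $q_I$ it has at most a simple pole.
\end{itemize}
Thus $f\pd_w\in H^0(K_C^{-1}(D-N))$, which is dual to $H^1(K_C^2(N-D))=0$. Hence $b_{12}$ is a Laurent polynomial. By (\ref{operlax}), so are $b_{11}$ and $b_{21}$.
\end{proof}

\begin{thm}[Joyce structure from potentials]\label{mainA}
For all $(g,m)$ with $n\ge1$, the space $X$ carries a $2^g$-valued Joyce structure whose twistor distribution is the isomonodromic distribution of \textup{(\ref{schro})}. For $g=0$ it is a Joyce structure on $M$. Its Pleba\'nski function is
\begin{equation}\label{WA}
W=\pi i\sum_{I=1}^nv_I+\frac{\pi i}8\sum_{e}\Res_e\ wF_1(4F_2-F_1^2)\,\lambda ,
\end{equation}
where $e$ runs over the turning points and $v_I$ is computed in the coordinate $w$ at $\tilde q_I$.
\end{thm}

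\begin{proof}
The first statement follows from Theorem \ref{criterion}, Propositions \ref{flows} and \ref{degree}, and Lemma \ref{operlemma}. When $g=0$, the map $\Theta$ is a generically injective local biholomorphism, hence an embedding.

For the formula, let $S=\hbar^{-1}+S_0+\hbar S_1+\cdots$ solve $S_w+S^2=Q$. The first component of $U(1,y)^T$ is $1+y$, so
\[
S\lambda=\lambda/\hbar+\alpha+\beta y+d\log(1+y).
\]
By (\ref{P}), the coefficients of $S\lambda$ and $P$ differ by exact forms. The recursion is
\[
2S_0=F_1,\qquad2S_1=F_2-S_0^2-S_0',\qquad2S_2=-2S_0S_1-S_1'.
\]
Discarding derivatives, we obtain
\begin{equation}\label{Z12}
Z_1=\tfrac18\big[(4F_2-F_1^2)\lambda\big],\qquad Z_2=-\tfrac1{16}\big[F_1(4F_2-F_1^2)\lambda\big].
\end{equation}
By (\ref{bilinear}), $W$ is $\pi i/8$ times the sum of all residues of $wF_1(4F_2-F_1^2)\lambda$.

At an irregular point $F_1,F_2=O(s^\kappa)$ and $w\lambda=O(s^{1-2\kappa})ds$, so there is no residue. At $\tilde q_I$ we have $F_1=w^{-1}+2v_I+O(w)$ and $4F_2-F_1^2=2w^{-2}+O(1)$. The residue there is $4v_I$, and the residue at $\sigma\tilde q_I$ is the same.
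\end{proof}

\begin{rem}
Let $g=0$, with all $m_i$ odd and one at least five, and take $o$ over the pole placed at infinity in \cite{Mo}. Then $X$ and $\Theta$ are those of \cite[\S5, \S9]{Mo}, up to ordering the $q_I$. Our $L(\hbar)$ lies in the isomonodromic distribution of \cite[\S7]{Mo}, and both have rank $2n$. So Theorem \ref{mainA} recovers Moy's structure, and (\ref{WA}) is its Pleba\'nski function.
\end{rem}

\section{Pencils of connections and the Joyce structure on $M$}\label{pencils}
We now take $\alpha$ and $\beta$ independent of $\hbar$, with no apparent points. This is the abelianised form of the pencils used in \cite{B2}. Assume that no $m_i$ is $2$ modulo $4$. Then every $\kappa$ is even, so
\[
T=\tfrac12\operatorname{div}\lambda
\]
is an integral $\sigma$-invariant divisor and $\mathcal O(T)$ is a theta characteristic. At a turning point $\ord T=(\mu+1)/2$.

Given $\theta\in H^1(\Sigma,\C)^-$, represent $-\theta$ by a smooth closed anti-invariant form $\alpha$ vanishing near the marked points. Locally on $M$ we take $\alpha$ linear in $\theta$ and constant in the trivialisation. Let $\mathcal N_\theta$ be the line bundle whose holomorphic sections are the solutions of $\bar\pd f=2\alpha^{0,1}f$. It lies in the Prym variety. Put
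\[
\mathcal D=\{\theta\in TM:H^0(\Sigma,\mathcal N_\theta(T))\ne0\}.
\]
Since $\mathcal N_\theta(T)$ has Euler characteristic zero, $\mathcal D$ is the pull-back of the theta divisor of $\Sigma$.

\begin{lemma}\label{proper}
The set $\mathcal D$ contains no fibre of $TM\to M$.
\end{lemma}

\begin{proof}
We adapt a standard argument for Prym varieties \cite{Mu}. Choose $\theta$ in a given fibre with $h^0(\mathcal N_\theta(T))$ minimal, and suppose there is a section $f\ne0$. By minimality, $f$ extends to first order along every direction $\epsilon\in H^1(\mathcal O_\Sigma)^-$. So $\epsilon\cup f=0$ in $H^1(\mathcal N_\theta(T))$.

Pair this with the section $(\sigma^*f)\lambda$ of the Serre dual bundle. We find that $H^1(\mathcal O_\Sigma)^-$ annihilates $f(\sigma^*f)\lambda$. But this is a non-zero element of $H^0(K_\Sigma)^-$, contradicting Serre duality.
\end{proof}

Let $\beta$ be a meromorphic section of $\mathcal N_\theta\otimes K_\Sigma$, holomorphic on $\Sigma^\times$, with
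\begin{equation}\label{beta}
\begin{aligned}
\beta&=\frac\mu2\frac{ds}s+O(s^{\ord T})\,ds&&\text{at turning points},\\
\beta&=O(s^{\ord T})\,ds&&\text{at irregular points}.
\end{aligned}
\end{equation}
This is a Mittag-Leffler problem for $\mathcal N_\theta\otimes K_\Sigma(-T)\cong\mathcal N_\theta(T)$. Off $\mathcal D$ both cohomology groups vanish, so there is exactly one solution.

The solution is holomorphic off $\mathcal D$ and meromorphic on $TM$. Indeed, allow additional poles until $H^1$ vanishes. Then (\ref{beta}) becomes a square linear system with holomorphic coefficients, whose determinant vanishes exactly on $\mathcal D$.

Holomorphicity of $\beta$ means that it has type $(1,0)$ and $d\beta=2\alpha\wedge\beta$. Together with $d\alpha=0$, this says that the system (\ref{A}) is flat.

\begin{lemma}\label{pencillemma}
These systems define an admissible family over $X=(TM\setminus\mathcal D)/2\pi i\mathcal G$. It satisfies \textup{(C1)--(C3)} and the hypothesis of Proposition \ref{flows}.
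\end{lemma}

\begin{proof}
Suppose that $\alpha$ is replaced by $\alpha+2\pi i\nu$, where $\nu$ is closed, anti-invariant, zero near the marked points, and has class in $\mathcal G$. Let $f=\exp(4\pi i\int\nu)$, integrating from a branch point. If $\gamma$ is a loop, or a path between branch points, then $\gamma-\sigma\gamma$ defines a class in $\Lambda$, and so $2\int_\gamma\nu\in\Z$. Hence $f$ is single-valued, equals $1$ near every branch point and satisfies $\sigma^*f=1/f$. The new solution of (\ref{beta}) is therefore $f\beta$, and $A$ changes by a diagonal gauge transformation. This shows that the family does not depend on the choice of $\alpha$, and that it descends to $X$.

Condition (I) holds by (\ref{beta}). At a turning point write $\beta=\frac\mu2\frac{ds}s+\beta_++\beta_-$ with $\sigma^*\beta_\pm=\pm\beta_\pm$, and take $h=\operatorname{diag}(1,s^\mu)U$. The polar term combines with $dh\,h^{-1}$ to give a scalar, and
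\[
R\,dx=\mat{\beta_+}{-s^{-\mu}\beta_-}{s^\mu\beta_-}{-\beta_+}.
\]
If $\mu=1$, then $\beta_+=O(s)ds$ and $\beta_-=O(s^2)ds$. If $\mu=-1$, then $\beta_+=O(s)ds$ and $\beta_-=O(1)ds$. In both cases $R\in\mathfrak r$, so (T) holds.

Rescaling $\lambda$ does not change $\alpha$ or $\beta$, which gives (C1). Condition (C2) holds since $P_0=\alpha$, and (C3) holds since $A$ is linear in $\hbar^{-1}$.

Let $B$ be the formal solution for $L_a$, and let $B^{(j)}$ be its coefficient of $\hbar^j$, for some $j\ge1$. The upper right entry of $\delta A=\nabla B$ is
\[
\delta\beta=dB_{12}-2(\lambda/\hbar+\alpha)B_{12}+2\beta B_{11}.
\]
Its $(0,1)$-part shows that $B^{(j)}_{12}$ is a holomorphic section of $\mathcal N_\theta$ over $\Sigma^\times$. By regularity, $B^{(j)}_{12}$ is $O(s^{-1})$ over a zero, $O(1)$ over a simple pole and $O(s^{\kappa/2})$ at an irregular point. So it lies in $H^0(\mathcal N_\theta(T))=0$. By equivariance $B_{21}^{(j)}=0$ too.

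The diagonal entry of the equation now gives $dB_{11}^{(j)}=0$. Since $B_{11}^{(j)}$ is odd, it vanishes. Hence $B$ is a polynomial in $\hbar^{-1}$.
\end{proof}

\begin{thm}[Joyce structure on $M$]\label{mainB}
Let $g$ be arbitrary, let $n\ge1$, and suppose that no $m_i$ is $2$ modulo $4$. Then $M(g,m)$ carries a Joyce structure which is meromorphic on $TM$ and holomorphic off $\mathcal D$. Its twistor distribution is the isomonodromic distribution of the pencils above. Its Pleba\'nski function is
\begin{equation}\label{WB}
W=-\frac{\pi i}4\sum_e\mu_e\,c_e ,
\end{equation}
where $e$ runs over the turning points and $c_e$ is the constant term in the Laurent expansion of $\beta/\lambda$ in $s$ at $e$.
\end{thm}

\begin{proof}
By Theorem \ref{criterion}, Proposition \ref{flows} and Lemmas \ref{proper} and \ref{pencillemma}, it remains only to prove (\ref{WB}). That formula also shows that $W$ is meromorphic.

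By (\ref{P}), $Z_2$ is represented by the coefficient of $\hbar^2$ in $\beta y$, which is a meromorphic differential. Near a marked point put $f=\beta/\lambda$ and $\tilde f=\sigma^*\beta/\lambda=-\sigma^*f$. There $\alpha=0$, and (\ref{riccati}) gives
\[
y=\tfrac12\hbar\tilde f-\tfrac14\hbar^2\tilde f_w+O(\hbar^3).
\]
So the representative is $-\frac14f\,d\tilde f$, and (\ref{bilinear}) gives $W=\frac{\pi i}2\sum\Res\,wf\,d\tilde f$.

At an irregular point $f,\tilde f=O(s^{\kappa/2})$ and $w=O(s^{1-\kappa})$, so there is no residue.

At a turning point write $f=f_-+f_+$ as a sum of odd and even parts, so that $\tilde f=f_--f_+$. Anti-invariant forms have no residue at a branch point, so
\[
\Res\,wf\,d\tilde f=\Res\,w(f_+df_--f_-df_+).
\]
By (\ref{beta}), $f_+$ is holomorphic with value $c_e$, and $wf_-$ is holomorphic with value $\mu/(2\mu+4)$. Since $dw/w=(\mu+2)\,ds/s$, the residue is $-\mu c_e/2$.
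\end{proof}

\section{One odd pole and the two Joyce structures}\label{example}
Take $g=0$ and $m=(2n+5)$, so that $\phi=Q_0(x)\,dx^2$ with $Q_0$ a polynomial of degree $2n+1$. Here $x$ is the affine coordinate. Both theorems apply, and the first gives the structure of \cite{DM,Mo}.

\begin{prop}\label{differ}
For $n\ge2$, the Joyce structures of Theorems \ref{mainA} and \ref{mainB} have different twistor distributions. This remains true after any constant translation of $\theta$.
\end{prop}

\begin{proof}
Fix $\phi$ and a root $e$ of $Q_0$. The potentials have the form
\[
Q_1=\sum_I\frac{p_I}{x-q_I}+r_1(x),\qquad Q_2=\sum_I\Big(\frac3{4(x-q_I)^2}+\frac{v_I}{x-q_I}\Big)+r_2(x),
\]
where $r_1,r_2$ are polynomials of degree less than $n$. Fix $r_1$ and $\tilde q_2,\dots,\tilde q_n$ generically, and let $q_1\to e$. The periods of $\varpi$ converge, so $\theta$ has a limit.

By (\ref{apparent}), $v_2,\dots,v_n$ stay bounded, while $2p_1v_1$ tends to a constant $c\ne0$. Also $r_2(q_1)=v_1^2+O(1)$, and $r_2(q_I)=O(v_1)$ for $I>1$. So $p_1^2Q_2\to c^2\ell(x)/4$ away from the $q_I$, where $\ell$ is the polynomial of degree less than $n$ with $\ell(e)=1$ and $\ell(q_I)=0$ for $I>1$. By (\ref{Z12}),
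\[
p_1^2Z_1\to\frac{c^2}8\Big[\frac{\ell(x)\,dx}{\sqrt{Q_0}}\Big].
\]
This is the class of a non-zero holomorphic form, so it is non-zero. By (\ref{Wderivatives}), $W_\theta$ is unbounded near the limit point. The images of these limit points in $J(\Sigma)$ are Zariski dense in a translate $\mathcal T_1$ of the theta divisor.

Suppose the two distributions agreed after a translation. Then on this fibre the two functions $W$ would differ by an affine function of $\theta$. So the limit points would lie in a translate of $\mathcal D$. The holonomy of $\mathcal N_\theta$ is $e^{\pm2\theta}$, so this gives $\mathcal T_1\subset[2]^{-1}\mathcal T_2$ for another translate $\mathcal T_2$ of the theta divisor.

The divisor $[2]^{-1}\mathcal T_2$ is invariant under translation by $2$-torsion points. It therefore contains $2^{2n}$ distinct translates of the irreducible divisor $\mathcal T_1$. But it is numerically equivalent to $4\mathcal T_1$. Hence $2^{2n}\le4$, which is a contradiction.
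\end{proof}

\section{Conclusion and outlook}
Both families of Joyce structures come from the identity (\ref{AB}), and their Pleba\'nski functions can be computed by linear algebra and finitely many residues.

We have not constructed a single-valued structure when $g\ge1$ and some $m_i$ is $2$ modulo $4$. In that case $\frac12\operatorname{div}\lambda$ is not integral, so \S\ref{pencils} does not apply. We have also not treated non-zero residues.

Finally, Proposition \ref{differ} shows that the isomonodromic origin of a Joyce structure does not determine it. We do not know which of the two structures, if either, is selected by the Riemann--Hilbert problems of \cite{B3}.

\appendix
\section{Local solutions at the marked points}\label{local}
We prove Lemma \ref{locallemma}. Averaging over $\sigma$ turns any local solution into an equivariant one.

\subsection*{Irregular points}
Write (\ref{riccati}) as
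\[
y=\frac\hbar{2\lambda}\big(\sigma^*\beta-2\alpha y-\beta y^2-dy\big).
\]
By (I) and induction, every coefficient of $y$ is $O(s^{\lceil\kappa/2\rceil})$, and the same holds for $\sigma^*y$. Matrices with holomorphic diagonal entries and off-diagonal entries $O(s^{\lceil\kappa/2\rceil})$ form an algebra. It contains $G^{\pm1}$, $B_0$ and $H$.

By (\ref{P}), $P-\lambda/\hbar$ is holomorphic, and hence so is $\delta P$. So the solutions (\ref{solutions}) exist and lie in this algebra, which proves (a). For (b), the bounds in (I) show that $\tr(B\,\delta'A)$ is holomorphic.

The same recursion works at a point where $\lambda$ is finite and non-zero, for any system of the form $\hbar^{-1}\lambda H_0+O(1)$ with holomorphic entries. It shows that formal solutions then exist and are all holomorphic.

\subsection*{Apparent points}
Put
\[
U\Psi=k\tilde\Psi,\qquad k=w^{-1/2}\mat10{-\hbar(u+1/2w)}w .
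\]
A direct calculation gives the connection matrix of $\tilde\Psi$:
\[
\tilde A=\mat{-u}{w/\hbar}{\hbar F}{u}dw,\qquad F=\frac1w\Big(Q-\frac3{4w^2}-\frac uw-u^2\Big).
\]
By (A), $F$ is holomorphic and has degree at most one in $\hbar^{-1}$. So $\tilde A$ is holomorphic. Its leading term is diagonalised by the invertible holomorphic matrix with columns $(w/2,1)^T$ and $(1,0)^T$. By the previous paragraph, $\tilde\nabla\tilde B=\delta\tilde A$ has formal solutions, and they are all holomorphic.

They correspond to solutions of $\nabla B=\delta A$ through $B^\op=k\tilde Bk^{-1}+\delta k\,k^{-1}$. The last term is strictly lower triangular, so $B_{12}^\op=\tilde B_{12}/w$. The upper right entry of the equation for $\tilde B$ is
\[
\tilde B_{12}'+2u\tilde B_{12}+2\hbar^{-1}w\tilde B_{11}=0 .
\]
Hence $\tilde B_{12}=c(1-2uw)+O(w^2)$, which proves (a).

For (b), we have $\tr(B\,\delta'A)=\hbar B^\op_{12}\,\delta'Q\,dw$ and $\delta'Q=\delta'u\,(w^{-1}+2u)+O(w)$. The residue is $\hbar c\,\delta'u\,(2u-2u)=0$. The conjugate point follows by equivariance.

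\subsection*{Turning points}
We work in the frame $h\Psi$. There equivariant matrices are functions of $x$, and $\delta A=\delta R\,dx$. From the definitions, $[\mathfrak r,\mathfrak l]\subset\mathfrak r$, derivatives of elements of $\mathfrak l$ lie in $\mathfrak r$, and $\tr(\mathfrak l\,\mathfrak r)$ is holomorphic. The last fact gives (b).

For (a) we use an infinitesimal form of the classical reduction to a model equation at a turning point \cite{Wa}. Let $R_1\in\mathfrak r$. Then
\[
\tr\big(\Phi(f\Phi)'\big)=2x^\mu f'+\mu x^{\mu-1}f .
\]
For $\mu=1$ this operator sends $x^j$ to $(2j+1)x^j$. For $\mu=-1$ it sends $x^{j+1}$ to $(2j+1)x^{j-1}$. So in both cases there is an $f$, holomorphic on the same disc, with $f\Phi\in\mathfrak l$ and $\tr(\Phi(f\Phi)')=\tr(\Phi R_1)$.

The matrix $R_2=R_1-(f\Phi)'+[R|_{\hbar=0},f\Phi]$ lies in $\mathfrak r$ and satisfies $\tr(\Phi R_2)=0$. It therefore has the form
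\[
R_2=\mat{r}{r'}{-x^\mu r'}{-r}=[\Phi,B_1],\qquad B_1=\mat{-r'/2}0{r}{r'/2}\in\mathfrak l,
\]
where $r$ and $r'$ are two holomorphic functions. It follows that
\[
\nabla(f\Phi-\hbar B_1)\in\big(R_1+\hbar\,\mathfrak r[\hbar]\big)dx .
\]
Iterating this step solves $\nabla B=\delta R\,dx$ in $\mathfrak l[[\hbar]]$.

By (\ref{solutions}), any other solution differs from this one by a constant multiple of $H$. No non-zero multiple of $H$ is equivariant. So the equivariant solution is unique, and it is regular. \qed

\end{document}
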